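\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\s}{\bm s}
\newcommand{\bb}{\bm b}
\newcommand{\uu}{\bm u}
\newcommand{\y}{\bm y}
\newcommand{\z}{\bm z}
\newcommand{\FCR}{\mathrm{FCR}}
\newcommand{\GF}{\mathsf{GF}_w(\mathsf C)}
\newcommand{\eqf}{\equiv^{\mathrm f}}
\newcommand{\eqg}{\equiv^{\mathrm g}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\fhw}{fhw}
\DeclareMathOperator{\ghw}{ghw}
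\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ptp}{ptp}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\tr}{tr}

\title{Color Refinement for Fractional Hypertree Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Relational Color Refinement of Scheidt and Schweikardt separates two structures exactly if they receive different numbers of homomorphisms from some acyclic structure. This was recently extended to bounded generalized hypertree width. For every real $w\ge1$, we give a refinement algorithm that captures homomorphism counts from the structures of \emph{fractional} hypertree width at most $w$, together with a matching logic and game.

On structures with $N$ tuples over a fixed signature, the algorithm takes time $O(N^w\log N)$. Under SETH, the exponent is optimal for every rational $w>1$, and so is the known exponent for generalized hypertree width. If the signature is part of an input of length $n$, the equivalence can be decided in time $n^{O(\log n)}$, which is optimal under ETH.

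Finally, we show that the structures of fractional hypertree width at most $w$ are homomorphism distinguishing closed over all signatures if and only if $w<2$. In contrast to treewidth, closedness also fails for generalized hypertree width $k$, for every $k\ge2$.
\end{abstract}

\section{Introduction}

\paragraph{Color Refinement} (CR) sorts the vertices of a graph into classes, and it splits a class whenever two members have different numbers of neighbors in some class. It needs only quasilinear time~\cite{BBG}. It separates two graphs exactly if two-variable counting logic does~\cite{IL,CFI}, and exactly if some tree has different numbers of homomorphisms into them~\cite{Dvorak,DGR}. For the $k$-dimensional Weisfeiler-Leman algorithm, trees are replaced by graphs of treewidth at most $k$.

\paragraph{From graphs to structures.}
Scheidt and Schweikardt~\cite{SS25} carried these results over to relational structures. Their Relational Color Refinement (RCR) captures homomorphism counts from acyclic structures, as well as guarded counting logic. For a fixed signature it takes time $O(N\log N)$, where $N$ is the number of tuples. Aivasiliotis, Chen, G\"obel, Lanzinger, Roth and Schneider~\cite{ACG} then introduced $k$-RCR, which captures homomorphism counts from structures of generalized hypertree width ($\ghw$) at most $k$, in time $O(N^k\log N)$. They state no explicit lower bound.

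The most general width measure known to make the homomorphism problem solvable in polynomial time is the \emph{fractional} hypertree width ($\fhw$) of Grohe and Marx~\cite{GM}. It takes non-integer values, and it can be small when $\ghw$ is large. RCR and $k$-RCR color tuples and concatenations of $k$ tuples. This does not suit fractional covers, because a cover of weight $w$ may use far more than $w$ tuples.

\paragraph{Contributions.}
We color the covered sets themselves. The resulting algorithm is \emph{Fractional Color Refinement} of width $w$, written $\FCR_w$.

\begin{main}\label{thm:A}
Let $w\ge1$ be real and let $\A,\B$ be structures of the same signature. The following are equivalent.
\begin{enumerate}
\item $\FCR_w$ distinguishes $\A$ and $\B$.
\item Some connected structure $\C$ with $\fhw(\C)\le w$ satisfies $\hom(\C,\A)\ne\hom(\C,\B)$.
\item Some sentence of the logic $\GF$ holds in exactly one of $\A$ and $\B$.
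\item Spoiler wins the Slice Game of width $w$ on $\A,\B$.
\end{enumerate}
\end{main}

For $w=1$, statement 2 shows that $\FCR_1$ and RCR have the same power. The power grows strictly with $w$, and for $w>1$ no $k$-RCR subsumes $\FCR_w$ over all signatures (Corollary~\ref{cor:strict}).

Write $\A\eqf_w\B$ if $\hom(\C,\A)=\hom(\C,\B)$ for all $\C$ with $\fhw(\C)\le w$. Define $\A\eqg_k\B$ in the same way for $\ghw(\C)\le k$. The next two theorems determine the cost of deciding $\eqf_w$, assuming the (Strong) Exponential Time Hypothesis, (S)ETH.

\begin{main}\label{thm:B}
Let $N$ be the number of tuples in the input.
\begin{enumerate}
\item For every fixed signature and real $w\ge1$, $\FCR_w$ can be run in time $O(N^w\log N)$.
\item Assume SETH. For every rational $w>1$ and every $\varepsilon>0$, there is a signature over which $\eqf_w$ cannot be decided in time $O(N^{w-\varepsilon})$.
\item Assume SETH. For every integer $k\ge2$ and every $\varepsilon>0$, there is a signature over which $\eqg_k$ cannot be decided in time $O(N^{k-\varepsilon})$.
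\end{enumerate}
\end{main}

Hypertree widths matter most when the arity is unbounded. In that case $\eqg_k$ is still decidable in polynomial time, directly from the definition of $k$-RCR. One would hope for the same for $\eqf_w$, but the answer is different.

\begin{main}\label{thm:C}
Fix a rational $w>1$. Let the signature be part of the input, and let $n$ be the input length. Then $\eqf_w$ can be decided in time $n^{O(\log n)}$. Assuming ETH, it cannot be decided in time $n^{o(\log n)}$.
\end{main}

Lastly, we ask for a converse of Theorem~\ref{thm:A}. Call a structure $\F$ \emph{determined} by an equivalence if $\hom(\F,\A)=\hom(\F,\B)$ for all equivalent $\A,\B$. Neuen~\cite{Neuen} proved that homomorphism counts from graphs of treewidth at most $k$ determine no other graph. In Roberson's terms~\cite{Roberson}, this class is \emph{homomorphism distinguishing closed}. For hypertree widths there is a threshold at $2$.

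\begin{main}\label{thm:D}
\leavevmode
\begin{enumerate}
\item For $1\le w<2$, a structure $\F$ is determined by $\eqf_w$ if and only if $\fhw(\F)\le w$.
\item For every real $w\ge2$, some $\F$ with $\fhw(\F)>w$ is determined by $\eqf_w$. For every integer $k\ge2$, some $\F$ with $\ghw(\F)>k$ is determined by $\eqg_k$.
\item If $\F$ is determined by $\eqf_w$, then $\fhw(\F)\le3w+2$. If $\F$ is determined by $\eqg_k$, then $\ghw(\F)\le3k+1$.
\end{enumerate}
\end{main}

After the preliminaries, Section~\ref{sec:fcr} defines the algorithm. Sections~\ref{sec:hom} and~\ref{sec:logic} prove Theorem~\ref{thm:A}. The upper and lower bounds of Theorems~\ref{thm:B} and~\ref{thm:C} follow in Sections~\ref{sec:impl} and~\ref{sec:lower}, and Theorem~\ref{thm:D} in Section~\ref{sec:closed}.

\paragraph{Related work.}
The closest papers are~\cite{SS25} and~\cite{ACG}. Our slices generalize the slices used in~\cite{SS25} to implement RCR. Our proofs of Theorems~\ref{thm:A} and~\ref{thm:B}(1) also work for $\ghw$, where the algorithmic statements are already in~\cite{ACG}. As far as we recall, the preprint by Aivasiliotis, G\"obel, Lanzinger and Roth that preceded~\cite{ACG} also had a fractional algorithm, matching a variant of $\fhw$. We know of no earlier characterization for $\fhw$ itself.

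A counting logic for $\ghw$ on hypergraphs was given in~\cite{SS23}. Guarded decompositions and homomorphism counts have also been studied through comonads~\cite{AM,DJR}. Our translation of formulas into homomorphism counts follows Dvo\v r\'ak~\cite{Dvorak}. Our lifts adapt the construction of Cai, F\"urer and Immerman~\cite{CFI}, as analyzed in~\cite{Roberson,Neuen}. Two recent preprints~\cite{OAI} announce $n^{\Omega(k)}$ lower bounds for Weisfeiler-Leman equivalence of graphs, one via parity lifts and ETH, the other unconditionally. We do not use them.

\section{Preliminaries}

\paragraph{Basic notation.}
Let $[n]=\{1,\dots,n\}$. For a tuple $\s$, we write $\set(\s)$ for its set of entries and $\s v$ for $\s$ with $v$ appended. If $\s$ has length $\ell$ and $\pi\colon[m]\to[\ell]$ is injective, then $\s\circ\pi=(s_{\pi(1)},\dots,s_{\pi(m)})$ is a \emph{subtuple} of $\s$. The indicator of a condition $\varphi$ is $\one[\varphi]$.

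\paragraph{Structures.}
Signatures and structures are finite and relational. As in~\cite{SS25}, every element of the universe $V(\A)$ must occur in a tuple. If a construction produces other elements, we delete them. We admit the empty structure. A \emph{tuple of $\A$} is a member of some relation $R^\A$, and $\|\A\|$ is the number of these tuples. Two distinct elements are adjacent in the \emph{Gaifman graph} if they share a tuple. The number of homomorphisms from $\C$ to $\A$ is $\hom(\C,\A)$.

\paragraph{Covers and width.}
A \emph{cover} of $X\subseteq V(\A)$ assigns non-negative weights to the tuples of $\A$ so that, for each $x\in X$, the tuples containing $x$ have total weight at least $1$. We treat two settings at once.
\begin{itemize}
\item In the \emph{fractional setting}, $w\ge1$ is real, and $X$ is \emph{guarded} if it has a cover of total weight at most $w$.
\item In the \emph{integral setting}, $w$ and all weights must be integers.
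\end{itemize}
A \emph{tree decomposition} of $\C$ is a tree with \emph{bags} $\beta(t)\subseteq V(\C)$ such that every tuple lies within a bag, and the bags containing any given element form a subtree. We call $\C$ \emph{narrow} if it has a tree decomposition with guarded bags. This means $\fhw(\C)\le w$ in the fractional setting and $\ghw(\C)\le w$ in the integral one. We write $\equiv$ for $\eqf_w$ or $\eqg_w$, according to the setting.

\begin{fact}\label{fact:guarded}
The entries of a tuple of $\A$ form a guarded set. Subsets and homomorphic images of guarded sets are guarded. If all arities are at most $r$, guarded sets have at most $wr$ elements.
\end{fact}

For images, move the weight of each tuple to its image. The other claims are immediate.

\paragraph{Patterns and guards.}
A \emph{pattern} is an expression $R(u_1,\dots,u_m)$ in which each $u_j$ is a variable or the wildcard $*$. An assignment satisfies it if some tuple in $R^\A$, a \emph{witness}, agrees with the assignment at all positions that hold a variable.

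A \emph{guard} is a possibly empty conjunction $\Delta$ of patterns with the following property. The patterns can be given weights of total at most $w$ (integers in the integral setting) so that each variable in $\var(\Delta)$ occurs in patterns of total weight at least $1$.

\begin{fact}\label{fact:guard}
\leavevmode
\begin{enumerate}
\item[(a)] An assignment that satisfies a guard $\Delta$ maps $\var(\Delta)$ onto a guarded set.
\item[(b)] If $a_1,\dots,a_\ell$ are distinct and form a guarded set, then $x_i\mapsto a_i$ satisfies a guard with variables $x_1,\dots,x_\ell$.
\item[(c)] If $N\ge\max\{\|\A\|,2\}$, a guard has at most $N^w$ satisfying assignments in $\A$. For a fixed guard they can be listed in time $O(N^w\log N)$.
\end{enumerate}
\end{fact}

For (a), move the weight of each pattern to a witness. For (b), turn each tuple of a cover into a pattern, writing $x_i$ for $a_i$ and $*$ for all other entries. Part (c) is the fractional cover bound for joins~\cite{GM,AGM}, combined with a worst-case optimal join algorithm~\cite{NPRR,Veldhuizen}. It applies because each pattern defines a relation with at most $N$ tuples.

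\section{Color Refinement with Fractional Guards}\label{sec:fcr}

A \emph{slice} of $\A$ is a tuple $\s$ of pairwise distinct elements, possibly empty, such that $\set(\s)$ is guarded. Let $\ext(\s)=\{v:\s v\text{ is a slice}\}$. The \emph{pattern type} $\ptp(\s)$ consists of the length $\ell$ of $\s$ and the set of all patterns over $x_1,\dots,x_\ell$ that are satisfied by $x_i\mapsto s_i$.

\begin{definition}
$\FCR_w$ colors the slices by $\gamma_0(\s)=\ptp(\s)$ and
\[
\gamma_{t+1}(\s)=\Bigl(\bigl(\gamma_t(\s\circ\pi)\bigr)_\pi,\ \{\!\!\{\gamma_t(\s v):v\in\ext(\s)\}\!\!\}\Bigr).
\]
Here $\pi$ ranges over all injections $[m]\to[\ell]$ with $0\le m\le\ell$, including the identity. Write $\s\sim\s'$ if $\gamma_t(\s)=\gamma_t(\s')$ for all $t$. We say that $\FCR_w$ \emph{distinguishes} $\A$ and $\B$ if their empty slices are not related by $\sim$.
\end{definition}

\begin{example}
In a simple graph, the non-empty guarded sets for $w=3/2$ are the vertices, the edges and the triangles. So $\FCR_{3/2}$ distinguishes two disjoint triangles from a $6$-cycle, which RCR does not.
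\end{example}

A relation $Z$ on the slices of $\A$ and $\B$ is \emph{stable} if all $(\s,\s')\in Z$ satisfy:
\begin{enumerate}
\item[(S1)] $\ptp(\s)=\ptp(\s')$.
\item[(S2)] $(\s\circ\pi,\s'\circ\pi)\in Z$ for all injections $\pi$.
\item[(S3)] There is a bijection $v\mapsto v'$ from $\ext(\s)$ to $\ext(\s')$ with $(\s v,\s'v')\in Z$ for all $v$.
\end{enumerate}

\begin{fact}\label{fact:stable}
The relation $\sim$ is the largest stable relation.
\end{fact}

Indeed, by induction on $t$, pairs in a stable relation agree on $\gamma_t$. Conversely, the partitions induced by the $\gamma_t$ become finer and so eventually stop changing, which makes $\sim$ stable. Iterating (S3) also shows that $\FCR_w$ distinguishes $\A$ and $\B$ exactly if some color occurs a different number of times in them.

\section{Connection to Homomorphism Counts}\label{sec:hom}

We need two lemmas about homomorphism counts. The first says that the colors determine them.

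\begin{lemma}\label{lem:dp}
If $\FCR_w$ does not distinguish $\A$ and $\B$, then $\A\equiv\B$.
\end{lemma}

The second describes what they can express. Fix $\A$ and $\B$, and let $Y$ be a finite set of variables. A \emph{$Y$-labeled narrow structure} is a pair $(\C,c)$ with $c\colon Y\to V(\C)$ such that $\C$ has a tree decomposition with guarded bags, one of which contains $c(Y)$. It defines the function
\[
(\D,a)\ \longmapsto\ \#\{\text{homomorphisms }h\colon\C\to\D\text{ with }h\circ c=a\}
\]
on the finite set of pairs with $\D\in\{\A,\B\}$ and $a\colon Y\to V(\D)$. Let $\Phi_Y$ be the real span of these functions.

\begin{lemma}\label{lem:algebra}
Let $f\in\Phi_Y$.
\begin{enumerate}
\item[(a)] If $g\in\Phi_{Y'}$ and $Y'\subseteq Y$, then $fg\in\Phi_Y$.
\item[(b)] If $P\colon\mathbb R\to\mathbb R$ satisfies $P(0)=0$, then $P(f)\in\Phi_Y$.
\item[(c)] If $x,y\in Y$, then $f\cdot\one[x=y]\in\Phi_Y$, and the sum of $f$ over all values of $y$ is in $\Phi_{Y\setminus\{y\}}$.
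\item[(d)] For every guard $\Delta$, we have $\one[\Delta]\in\Phi_{\var(\Delta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
Take a rooted tree decomposition of a narrow $\C$ with guarded bags. By inserting subsets of bags, we may assume that the root and the leaves have empty bags, and that each inner node either has two children with the same bag as itself, or has one child whose bag differs in one element.

Let $V_t$ be the union of the bags at or below $t$. For $\D\in\{\A,\B\}$ and $g\colon\beta(t)\to V(\D)$, let $F_t(g)$ count the extensions $h\colon V_t\to V(\D)$ of $g$ with the following property. For every node $u$ at or below $t$, the set $h(\beta(u))$ is guarded, and $h$ preserves all relations on $\beta(u)$. By Fact~\ref{fact:guarded}, the value at the root is $\hom(\C,\D)$.

Let $\s\sim\s'$, let $g$ map $\beta(t)$ into $\set(\s)$, and let $g'$ be $g$ followed by $s_i\mapsto s_i'$. We show $F_t(g)=F_t(g')$ from the leaves up. At the root, this is the lemma.

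By (S2), we may assume that the image of $g$ is $\set(\s)$. By (S1), $g$ preserves the relations on $\beta(t)$ if and only if $g'$ does. If neither does, both values are $0$, so assume both do. At a leaf both values are $1$. With two children $u,u'$, we have $F_t(g)=F_u(g)F_{u'}(g)$. With one child $u$ whose bag is smaller, $F_t(g)=F_u(g|_{\beta(u)})$. In these cases the induction hypothesis applies directly.

Finally, if the child $u$ has bag $\beta(t)\cup\{c\}$, then
\[
F_t(g)=\sum_{v\in\set(\s)\cup\ext(\s)}F_u(g\cup\{c\mapsto v\}),
\]
because any other $v$ gives an unguarded image. Match the terms with those for $g'$, using $s_i\mapsto s_i'$ on $\set(\s)$ and (S3) on $\ext(\s)$. Matched terms are equal by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:algebra}]
(a) By linearity, let $f$ and $g$ come from $(\C,c)$ and $(\C',c')$. In the disjoint union, identify $c(y)$ with $c'(y)$ for all $y\in Y'$. The result defines $fg$. Join the two decompositions by an edge between the bags containing the labels, and replace all bags by their images. Only elements of these two bags were identified, so this is a tree decomposition. Its bags are guarded by Fact~\ref{fact:guarded}.

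(b) On the finitely many values of $f$, the function $P$ agrees with a polynomial without constant term. Apply (a).

(c) For the first claim, identify $c(x)$ with $c(y)$ and argue as in (a). For the second, forget the label $y$.

(d) Turn each pattern of $\Delta$ into a tuple by replacing every wildcard with a new element, and label each variable by itself. This structure has a star-shaped decomposition with center $\var(\Delta)$ and one leaf per tuple. The center is guarded because $\Delta$ is a guard. The resulting function is non-zero exactly where $\Delta$ holds. Apply (b).
\end{proof}

\section{Connection to Logic}\label{sec:logic}

\subsection{The logic and the game}

\begin{definition}
The atomic formulas of $\GF$ are the patterns and the equalities $x=y$. Formulas are closed under $\neg$ and $\wedge$. If $\Delta$ is a guard, $\free(\psi)\subseteq\var(\Delta)$, $y\in\var(\Delta)$ and $n\ge1$, then $\exists^{\ge n}y.(\Delta\wedge\psi)$ is a formula with free variables $\var(\Delta)\setminus\{y\}$. It states that at least $n$ values of $y$ satisfy $\Delta\wedge\psi$.
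\end{definition}

The abbreviation $\exists^{=n}$, for $n\ge0$, has the usual meaning.

A position of the \emph{Slice Game} is a pair $(\s,\s')$ of slices of $\A$ and $\B$, initially both empty. Spoiler wins as soon as $\ptp(\s)\ne\ptp(\s')$. In each round, he either moves to some $(\s\circ\pi,\s'\circ\pi)$, or asks Duplicator for a bijection $v\mapsto v'$ from $\ext(\s)$ to $\ext(\s')$. She loses if there is none. Otherwise he moves to some $(\s v,\s'v')$, or stays if $\ext(\s)$ is empty. Duplicator wins infinite plays.

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{lemma}\label{lem:define}
Let $c$ be the $\gamma_t$-color of a slice of length $\ell$ in $\A$ or $\B$. There is a formula $\varphi^t_c(x_1,\dots,x_\ell)$ that holds at a slice $\s$ of length $\ell$ in $\A$ or $\B$ if and only if $\gamma_t(\s)=c$.
\end{lemma}

\begin{lemma}\label{lem:quantum}
If $\Delta$ is a guard and $\varphi\in\GF$ has $\free(\varphi)\subseteq\var(\Delta)$, then $\one[\Delta\wedge\varphi]\in\Phi_{\var(\Delta)}$.
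\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Duplicator's winning positions form a stable relation, and she can stay inside any stable relation forever. So Fact~\ref{fact:stable} gives $1\Leftrightarrow4$. Lemma~\ref{lem:dp} gives $2\Rightarrow1$, and Lemma~\ref{lem:define} with $\ell=0$ gives $1\Rightarrow3$.

For $3\Rightarrow2$, apply Lemma~\ref{lem:quantum} to the sentence and the empty guard. On $\{\A,\B\}$, its truth value is a linear combination of functions $\hom(\C,\cdot)$ with $\C$ narrow. So one of these functions separates $\A$ and $\B$. It is the product of the functions of the components of $\C$. These components are narrow, and one of them separates $\A$ and $\B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:define}]
For $t=0$, take a conjunction of patterns and negated patterns. A $\gamma_{t+1}$-color prescribes the $\gamma_t$-colors of all subtuples, and these are expressed by renaming variables in the formulas for round $t$.

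It also prescribes, for each $\gamma_t$-color $d$ of a slice of length $\ell+1$ in $\A$ or $\B$, the number $n_d$ of extensions with color $d$. Let $\Delta_d$ be the conjunction of all patterns in the pattern type belonging to $d$. By Fact~\ref{fact:guard}(b), it is a guard with variables $x_1,\dots,x_{\ell+1}$. We add the conjunct
\[
\exists^{=n_d}x_{\ell+1}.\Bigl(\Delta_d\wedge\bigwedge_{i\le\ell}x_{\ell+1}\ne x_i\wedge\varphi^t_d\Bigr).
\]
By Fact~\ref{fact:guard}(a), every counted value lies in $\ext(\s)$. So the counted values are exactly the $v\in\ext(\s)$ with $\gamma_t(\s v)=d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quantum}]
We use induction on $\varphi$, for all $\Delta$ at once, and Lemma~\ref{lem:algebra}. If $\varphi$ is a pattern, then $\Delta\wedge\varphi$ is a guard and (d) applies. Equalities follow from (d) and (c). Conjunctions follow from (a), and $\one[\Delta\wedge\neg\psi]=\one[\Delta]-\one[\Delta\wedge\psi]$.

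Let $\varphi=\exists^{\ge n}y.(\Delta'\wedge\psi)$. By induction and (c), the function $g=\sum_y\one[\Delta'\wedge\psi]$ is in $\Phi_{\free(\varphi)}$. By (a) and (d), $\one[\Delta]\cdot g\in\Phi_{\var(\Delta)}$. Now apply (b) with $P(z)=\one[z\ge n]$.
\end{proof}

\section{Implementing Fractional Color Refinement}\label{sec:impl}

\subsection{Fixed signatures}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
Slices have bounded length, so only boundedly many guards are relevant. By Fact~\ref{fact:guard}, there are $O(N^w)$ slices, and we can list and sort them in time $O(N^w\log N)$. Each pattern type is found by boundedly many searches in sorted projections of the relations.

Build a directed graph on the slices, colored by pattern types. It has an edge with label $\pi$ from $\s$ to $\s\circ\pi$ whenever $\pi$ is a permutation or deletes the last entry. These maps generate all injections. The deletion edges entering $\s$ correspond to $\ext(\s)$, and an entering edge with a permutation label $\pi$ is the reverse of a leaving edge with label $\pi^{-1}$. So an equivalence relation is stable exactly if it is an equitable partition of this graph that refines the initial colors.

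By Fact~\ref{fact:stable}, classical CR on this graph therefore computes $\sim$. The graph has $O(N^w)$ vertices and edges and boundedly many labels, so this takes time $O(N^w\log N)$~\cite{BBG}. To compare two structures, use the disjoint union of their graphs.
\end{proof}

\subsection{Unbounded arity}

Now there may be exponentially many slices. However, each color class has at most $N^w$ members. We use this to show that a slice is pinned down by logarithmically many of its entries, much as a permutation group has a base of size logarithmic in its order.

Let $N=\max\{\|\A\|,\|\B\|,2\}$ and $L=\lfloor w\log_2N\rfloor\ge1$. A slice is \emph{short} if its length is at most $2L+2$. A symmetric relation $Z$ on the short slices of $\A$ and $\B$ is \emph{locally stable} if all its pairs satisfy (S1) and (S2), and all its pairs $(\s,\s')$ of length at most $2L+1$ also satisfy (S3) and the following condition.
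\begin{enumerate}
\item[(S4)] For every tuple $\bb$ in a relation $R$ with $\set(\s)\subseteq\set(\bb)$, the structure of $\s'$ has a tuple $\bb'$ in $R$ such that, for all positions $j$: if $b_j=s_i$ then $b'_j=s'_i$, and if $b_j\notin\set(\s)$ then $(\s b_j,\s'b'_j)\in Z$.
\end{enumerate}
The identity is locally stable, and so are unions and transitive closures of locally stable relations. So there is a largest locally stable relation $\approx$, and it is an equivalence relation.

\begin{lemma}\label{lem:short}
The empty slices of $\A$ and $\B$ are related by $\approx$ if and only if they are related by $\sim$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:C}]
There are $n^{O(\log n)}$ tuples of length at most $2L+2$, and linear programming tells us which of them are slices. Pattern types can be compared in polynomial time. Indeed, every satisfied pattern arises from one read off a tuple, as in Fact~\ref{fact:guard}(b), by turning variables into wildcards.

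Start with all pairs of short slices of equal pattern type. Delete a pair, in both orders, whenever it violates (S2), (S3) or (S4), testing (S3) by bipartite matching. This computes $\approx$ in time $n^{O(\log n)}$. Lemma~\ref{lem:short} and Theorem~\ref{thm:A} finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
On short slices, $\sim$ is locally stable. To check (S4), extend $\s$ to a slice that lists $\set(\bb)$, and follow with $\s'$ using (S3). By (S1), the image $\bb'$ of $\bb$ lies in $R$, and (S2) gives the rest. This proves the ``if'' direction. For the converse, we build a stable relation from $\approx$.

\emph{Bases.} A \emph{base} of a slice $\uu$ is a subtuple $\y$ of length at most $L$ such that each $x\in\set(\uu)\setminus\set(\y)$ is the only $v$ with $\y v\approx\y x$. We claim that every slice has a base.

Let $m(\y)$ be the number of slices in the structure of $\y$ that are $\approx$-equivalent to $\y$. They all satisfy a common guard, so $m(\y)\le N^w<2^{L+1}$ by Fact~\ref{fact:guard}. By (S2) and (S3),
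\[
m(\y x)=m(\y)\cdot\#\{v:\y v\approx\y x\}.
\]
Start with the empty $\y$, and keep appending entries $x$ of $\uu$ for which the last factor is at least $2$. This stops after at most $L$ steps, at a base.

\emph{The relation.} Let $\s$ be a slice, and let $\s'$ be any tuple of the same length over $\A$ or $\B$. Write $\s\asymp\s'$ if all corresponding subtuples of length at most $L+1$ are slices related by $\approx$. Since $L+1\ge2$, the entries of $\s'$ are then distinct. For an entry $x$ or subtuple $\y$ of $\s$, let $x'$ or $\y'$ be its counterpart in $\s'$.

Suppose $\s\asymp\s'$, and let $\y$ be a base of a subtuple $\uu$ of $\s$. Then $\y\approx\y'$, so (S3) gives
\begin{equation}\label{eq:unique}
\text{for each }x\in\set(\uu)\setminus\set(\y),\text{ the element }x'\text{ is the only }v\text{ with }\y'v\approx\y x.
\end{equation}

\emph{Condition (S1).} Let $\bb$ witness a pattern satisfied by $\s$. Let $\uu$ list the entries of $\s$ that occur in $\bb$, and let $\y$ be a base of $\uu$. Apply (S4) to $(\y,\y')$ and $\bb$. By~\eqref{eq:unique}, the resulting $\bb'$ has $x'$ wherever $\bb$ has an entry $x$ of $\uu$. So $\s'$ satisfies the pattern as well. By Fact~\ref{fact:guard}, $\s'$ is a slice. Hence $\s'\asymp\s$, and by symmetry the pattern types agree.

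\emph{Condition (S3).} Let $\y$ be a base of $\s$. Choose a bijection $v\mapsto v'$ from $\ext(\y)$ to $\ext(\y')$ with $\y v\approx\y'v'$. Fix $v\in\ext(\s)\subseteq\ext(\y)$, and let $\z$ be a subtuple of $\s$ of length at most $L+1$ that avoids $\y$.

The slice $\y v\z$ is short, so repeated use of (S3) gives $\z''$ with $\y v\z\approx\y'v'\z''$. By (S2) and~\eqref{eq:unique}, $\z''=\z'$. Every subtuple of $\s v$ of length at most $L+1$ is a subtuple of such a $\y v\z$. Therefore $\s v\asymp\s'v'$, and $\s'v'$ is a slice by the previous paragraph. So $v\mapsto v'$ maps $\ext(\s)$ injectively into $\ext(\s')$. By symmetry, the two sets have equal size, and the map is a bijection.

Condition (S2) is clear. Thus $\asymp$ is stable, and hence contained in $\sim$. On empty slices it coincides with $\approx$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We use the following hypotheses~\cite{IP,IPZ}. SETH states that for each $\varepsilon>0$ there is an $h$ such that $h$-SAT on $m$ variables cannot be solved in time $2^{(1-\varepsilon)m}m^{O(1)}$. ETH implies, by sparsification, that $3$-SAT with $m$ variables and at most $m$ clauses cannot be solved in time $2^{o(m)}$.

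\subsection{Parity lifts}

Let $\HH$ be a structure, let $G$ be a graph, and let $\chi\colon V(\HH)\to V(G)$ be any map. We call $\chi(a)$ the \emph{sort} of $a$. Let $E(v)$ be the set of edges at a vertex $v$ of $G$.

For $\delta\in\mathbb F_2^{V(G)}$, the structure $\HH^\delta$ has as elements the pairs $(a,y)$ with $y\in\mathbb F_2^{E(\chi(a))}$ and $\sum_ey_e=\delta(\chi(a))$. Two elements are \emph{compatible} if their vectors agree on all common edges. A tuple is in $R^{\HH^\delta}$ if its entries are pairwise compatible and their first components form a tuple in $R^\HH$. Each tuple of $\HH$ gives rise to at most $2^{|E(G)|}$ tuples. We write $\HH^0$ if $\delta=0$, and $\HH^u$ if $\delta$ is the indicator of the vertex $u$.

In the associated \emph{robber game}, a position is a guarded set $X\subseteq V(\HH)$ together with a robber on a vertex outside $\chi(X)$. The cops announce a guarded set $X'$. The robber must then run along a path in $G-\chi(X\cap X')$ to a vertex outside $\chi(X')$. She \emph{escapes from $u$} if she can play forever from the position $(\emptyset,u)$.

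A \emph{haven} assigns to each guarded $X$ a component $K(X)$ of $G-\chi(X)$, with $K(X')\subseteq K(X)$ whenever $X\subseteq X'$. Given a haven, the robber escapes from any vertex of $K(\emptyset)$, since $K(X)$ and $K(X')$ both lie in $K(X\cap X')$.

\begin{lemma}\label{lem:lift}
Let $u\in V(G)$.
\begin{enumerate}
\item[(a)] If the robber escapes from $u$, then $\HH^0\equiv\HH^u$.
\item[(b)] Let $g\colon\C\to\HH$ be a homomorphism. Suppose that $\chi\circ g$ maps some $U\subseteq V(\C)$ bijectively onto $V(G)$, and that elements of $U$ with adjacent images share a tuple of $\C$. Then $\hom(\C,\HH^0)>\hom(\C,\HH^u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every homomorphism $\C\to\HH^\delta$ lifts a unique homomorphism $g\colon\C\to\HH$. The lifts of $g$ are the solutions of a linear system over $\mathbb F_2$ in which only the right-hand side depends on $\delta$. So $g$ has at least one lift to $\HH^0$, and it has either equally many lifts to $\HH^u$ or none.

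(b) Given a lift of $g$ to $\HH^u$, add the parity equations of the elements of $U$. Each edge of $G$ contributes two equal terms, so $0=1$. Hence $g$ has no such lift.

(a) We show that every $g$ from a narrow $\C$ lifts to $\HH^u$. Take a tree decomposition with guarded bags and an empty root bag. The sets $X_t=g(\beta(t))$ are guarded. Going down the tree, we let the robber play against them. We maintain a vector $y_t\in\mathbb F_2^{E(G)}$ that satisfies the parity equations of $\HH^u$ at all vertices except the robber's.

At the root, take $y_t=0$. On passing from $t$ to a child $t'$, flip the edges of the robber's path. This moves the violated equation along with her, and it changes no edge at a vertex of $\chi(X_t\cap X_{t'})$. So the map $c\mapsto\bigl(g(c),y_t|_{E(\chi(g(c)))}\bigr)$ does not depend on the choice of $t$ with $c\in\beta(t)$. It is a lift, because every tuple lies within a bag.
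\end{proof}

\subsection{Fractional width}

We arrange that the robber can be caught only by a guarded set that encodes a satisfying assignment.

\paragraph{The construction.}
Let $\varphi$ be an $h$-CNF formula with $m$ variables. Write $w=p/q$ with integers $p>q\ge h$, and let $d\ge1$ be a parameter. Split the variables evenly into $p$ \emph{parts}, and each part evenly into $d$ \emph{blocks}. Put
\[
M=d\tbinom pq,\qquad M'=M/w=d\tbinom{p-1}{q-1}<M.
\]
Assign to each $e\in\mathbb Z_M$ a set $I_e$ of $q$ parts, using every such set $d$ times. Choose a set $Y_e$ of variables from the parts in $I_e$, so that every clause has all its variables in some $Y_e$. An assignment of $Y_e$ is \emph{good} if it satisfies all clauses whose variables lie in $Y_e$.

For a block $b$, let $J(b)$ be the set of those $e$ for which $I_e$ contains the part of $b$. Add $2M$ further blocks without variables, whose sets $J(b)$ are the translates
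\begin{equation}\label{eq:translates}
x+\{0,\dots,M'-1\}\quad\text{and}\quad x+\{0,\dots,M'-2,M'\}\qquad(x\in\mathbb Z_M).
\end{equation}
Let $\Sigma$ be the set of all blocks. Note that $|J(b)|=M'$ for every $b\in\Sigma$.

Let $T$ be a set of size $\lfloor w\rfloor+1$, and let $G$ be the complete bipartite graph on $\Sigma$ and $T$. The structure $\HH$ has an element $t$ of sort $t$ for each $t\in T$. For each $b\in\Sigma$ and each assignment $a$ of $b$, it has an element $(b,a)$ of sort $b$.

For $e\in\mathbb Z_M$, the relation $R_e$ has one tuple for each $t\in T$ and each good assignment $\alpha$ of $Y_e$. This tuple lists $t$ and, in a fixed order, all $(b,a)$ such that $e\in J(b)$ and $a$ is consistent with $\alpha$. Its length depends only on $e$. Distinct relations are disjoint, since they involve different sets of blocks. Fix any $u\in V(G)$.

\begin{lemma}\label{lem:frac}
$\HH^0\eqf_w\HH^u$ if and only if $\varphi$ is unsatisfiable.
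\end{lemma}

\begin{proof}
Let $a$ satisfy $\varphi$. Let $U$ consist of $T$ and the set $U_0$ of all $(b,a|_b)$. For each $e$ and $t$, take the tuple of $R_e$ given by $t$ and $a|_{Y_e}$, and replace every entry outside $U$ by a new element. These tuples form a structure $\C$ to which Lemma~\ref{lem:lift}(b) applies.

Decompose $\C$ with the root bag $U_0$, children $U_0\cup\{t\}$, and below them one leaf per tuple. Weight $1/M'$ on each of the $M$ tuples containing $t$ covers $U_0\cup\{t\}$. So $\C$ is narrow, and $\HH^0\not\eqf_w\HH^u$.

Next, suppose that a guarded set $X$ contains an element of every sort in $\Sigma$. Choose one such element per block. Together they form an assignment $a$, and we show that it satisfies $\varphi$. Fix a cover of $X$ of total weight at most $w$, and let $W_e$ be its total weight on $R_e$. Then
\[
\sum_{e\in J(b)}W_e\ge1\qquad\text{for all }b\in\Sigma.
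\]
Summing over either family in~\eqref{eq:translates} gives $M'\sum_eW_e\ge M$. Since $\sum_eW_e\le M/M'$, all inequalities for these two families are equalities. Comparing the families gives $W_{x+M'-1}=W_{x+M'}$ for all $x$. Hence $W_e=1/M'$ for all $e$.

For any block $b$, the relations $R_e$ with $e\in J(b)$ therefore carry total weight exactly $1$. So \emph{all} their tuples of positive weight contain the chosen element of $b$. Every $R_e$ has a tuple of positive weight, and the good assignment behind that tuple must be $a|_{Y_e}$. Thus $a$ satisfies $\varphi$.

If $\varphi$ is unsatisfiable, every guarded $X$ therefore misses a sort in $\Sigma$. It also contains at most $w<|T|$ elements of $T$, because each tuple contains only one. So $G-\chi(X)$ is non-empty and connected. This gives a haven, and Lemma~\ref{lem:lift}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
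We may assume $\varepsilon\le w-1$. Choose $h$ by SETH for $\varepsilon/w$, and then fix $p$ and $q$. Take $d=1$, and let $Y_e$ contain all variables of the parts in $I_e$. Each tuple now has at most one element per block, so $G$ and the signature depend only on $p$ and $q$.

The two lifts have $N=O(2^{m/w})$ tuples, and they can be built in time $2^{m/w}m^{O(1)}$. An $O(N^{w-\varepsilon})$ algorithm would thus solve $h$-SAT in time $2^{(1-\varepsilon/w)m}m^{O(1)}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:C}]
Let $h=3$, let $\varphi$ have at most $m$ clauses, and take $d=\lceil\sqrt m\,\rceil$. Assign each clause to a set $I$ of $q$ parts that contains its variables. Distribute the clauses of $I$ evenly among the $d$ indices $e$ with $I_e=I$, and let $Y_e$ be the set of variables in the clauses given to $e$.

The block sizes, the sizes $|Y_e|$, and the numbers $M$ and $|E(G)|$ are all $O(\sqrt m)$. So the lifts have length $n=2^{O(\sqrt m)}$, and they can be built within this time. An $n^{o(\log n)}$ algorithm would solve $3$-SAT in time $2^{o(m)}$.
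\end{proof}

\subsection{Integral width}

An integral cover cannot check all clauses at once. Here we force the cops to keep one assignment while they check the clauses in several steps.

\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
Assume $\varepsilon\le k-1$. Choose $h$ by SETH for $\varepsilon/(2k)$, and fix $d>h$ with $hk/d\le\varepsilon/(2k)$. Let $\varphi$ be an $h$-CNF formula with $m$ variables. Split the variables evenly into $k$ parts and, independently, into $d$ blocks. A \emph{test} $j$ is a set of $h$ blocks, and $Y_j$ is its set of variables. Good assignments of $Y_j$ are defined as before. A \emph{mode} is a pair $(j,i)$ of a test and an index $i\in[k]$.

Let $Z$ be the set of functions from modes to $[k]$, and let $\Sigma$ be the disjoint union of $[k]$ and $Z$. Let $T$ have a vertex $t_j$ for each test and a vertex $t_{j,i}$ for each mode. There are at least two tests, so $|T|>2k$ and $|Z|>k$. The graph $G$ is complete between $\Sigma$ and $T$, and it also has the edges $t_jt_{j,i}$.

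In $\HH$, the elements of sort $l\in[k]$ are the assignments of part $l$. The elements of sort $t_j$ are the good assignments of $Y_j$. Different sorts are kept disjoint, and every other vertex of $G$ is the only element of its sort. There are two kinds of tuples.
\begin{itemize}
\item A binary relation contains all pairs of elements with adjacent sorts.
\item For each mode $\mu=(j,i)$ and each $l\in[k]$, a relation $R_{\mu,l}$ contains \emph{large} tuples. Such a tuple lists an assignment $a$ of part $l$ and all $z\in Z$ with $z(\mu)=l$. If $l=i$, it also lists $t_{j,i}$ and a good assignment of $Y_j$ that is consistent with $a$. All choices occur.
\end{itemize}
Fix $u\in V(G)$. We claim that $\HH^0\eqg_k\HH^u$ exactly if $\varphi$ is unsatisfiable.

\emph{Suppose $a$ satisfies $\varphi$.} Keep one element of each sort, using the restrictions of $a$, and let $\C$ be the induced substructure. Naming elements by their sorts, $\C$ has a decomposition with the root bag $\Sigma$, children $\Sigma\cup\{t_j\}$, and grandchildren $\Sigma\cup\{t_j,t_{j,i}\}$. The last bag is covered by the $k$ large tuples of mode $(j,i)$. So $\ghw(\C)\le k$, and Lemma~\ref{lem:lift}(b) applies.

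\emph{Suppose $\varphi$ is unsatisfiable.} We define a haven. Let $X$ be guarded. Each tuple meets at most two sorts in $T$, so $X$ misses one of them. If $X$ also misses a sort in $\Sigma$, then $G-\chi(X)$ is connected, and we take it as $K(X)$.

Otherwise, consider at most $k$ tuples that cover $X$. A large tuple contains $|Z|/k>1$ elements of $Z$, and a binary tuple contains at most one. So there are $k$ tuples, all large. If for each mode $\mu$ some relation $R_{\mu,z(\mu)}$ were unused, the resulting $z\in Z$ would be uncovered. Hence the tuples come from $R_{\mu,1},\dots,R_{\mu,k}$ for a single mode $\mu$. In particular, $X$ has exactly one element of each sort in $[k]$, and these elements form an assignment $a$.

Let $j$ be the first test for which $a|_{Y_j}$ is not good. If $t_j\notin\chi(X)$, let $K(X)$ be the component of $t_j$. Otherwise $X$ has a unique element $\alpha$ of sort $t_j$, and $\alpha\ne a|_{Y_j}$. Let $i$ be the first part on which they differ. Then $\mu\ne(j,i)$, so $t_{j,i}\notin X$, and we put $K(X)=\{t_{j,i}\}$.

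Enlarging such a set $X$ changes neither $a$ nor $j$, nor $\alpha$ if it is present. Since $t_{j,i}$ is adjacent to $t_j$, the map $K$ is a haven. Lemma~\ref{lem:lift}(a) proves the claim.

The graph $G$ and the signature do not depend on $\varphi$, and the lifts have $N=O(2^{m/k+hm/d})$ tuples. As $(1/k+h/d)(k-\varepsilon)\le1-\varepsilon/(2k)$, an $O(N^{k-\varepsilon})$ algorithm contradicts the choice of $h$.
\end{proof}

\section{The Determined Structures}\label{sec:closed}

\subsection{Structures that are not determined}

Given $\F$, apply Lemma~\ref{lem:lift} with $\HH=\C=\F$, with $G$ the Gaifman graph of $\F$, and with $\chi$ the identity. It shows that \emph{$\F$ is not determined if the robber escapes from some vertex}.

\begin{proof}[Proof of Theorem~\ref{thm:D}(1) and (3)]
(1) Narrow structures are determined by definition. Let $\fhw(\F)>w$. Since $w<2$, every guarded set is a clique of $G$. If $G$ is chordal, it has a tree decomposition whose bags are cliques, so some clique $Q$ is not guarded. Otherwise, let $Q$ be an induced cycle of length at least $4$. In both cases, $Q\setminus X$ is non-empty and connected for every guarded $X$. The components containing these sets form a haven.

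(3) Consider the variant of the game in which the cops choose weights on the tuples, of total at most $w$, and occupy \emph{all} elements that receive weight at least $1$. With real weights, the robber wins this game if $\fhw(\F)>3w+2$~\cite{GM}. With integer weights, she wins it if $\ghw(\F)>3w+1$~\cite{AGG}. In our game, she fixes a cover of each guarded set and plays against these covers. They block at least as many vertices, so she escapes.
\end{proof}

\begin{corollary}\label{cor:strict}
If $1\le w<w'$, then some pair of structures is distinguished by $\FCR_{w'}$ but not by $\FCR_w$. For all $w>1$ and all $k$, some pair is distinguished by $\FCR_w$ but not by $k$-RCR.
\end{corollary}

\begin{proof}
If $G$ is complete and $V(\F)$ is not guarded, there is a haven. So it suffices to find such an $\F$ that is narrow in the stronger sense.

For the first claim, take $q\ge2$ and $w<p/q\le w'$, and put a tuple on each $q$-subset of $[p]$. The least weight of a cover of $[p]$ is $p/q$.

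For the second, take $M>2k$ with $M/(M-k)\le w$. The elements are the $(M-k)$-subsets of $[M]$, and for each $i\in[M]$ one tuple lists the subsets containing $i$ (compare~\cite{GM}). Uniform weights give a cover of weight $M/(M-k)$, but an integral cover needs $k+1$ tuples. By~\cite{ACG}, $k$-RCR decides $\eqg_k$.
\end{proof}

\subsection{Wide structures that are determined}

We build a $5$-cycle that cannot be triangulated by guarded triples, but can be once one of its edges is traversed back and forth. Linear algebra then removes the detour. The example is related to Adler's non-monotone marshal strategies~\cite{Adler}. Controlling the bags through a set that must always be covered is an idea from~\cite{Adler,GMS}.

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
Let $(p,q)=(\lfloor2w\rfloor,2)$ in the fractional setting, and $(p,q)=(w,1)$ in the integral one. Then $p\ge2q$ and $p/q\le w<p/q+1/2$.

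\emph{The structure.} Take the cycle $0,1,2,3,4$. We call the following five triples \emph{allowed}. Each is written as an edge of the cycle and a further vertex:
\[
34|0,\qquad01|3,\qquad34|1,\qquad12|4,\qquad34|2.
\]
For an allowed $\tau$ and $i\in[p]$, let $b(\tau,i)$ be the edge of $\tau$ if $i\le q$, its further vertex if $q<i\le2q$, and empty otherwise. Let $S$ be the set of pairs $(z,l)$, where $l\in[2p]$ and $z$ maps each allowed triple to a $q$-subset of $[p]$.

The structure $\F$ has universe $S\cup\{0,\dots,4\}$. It has one tuple, in a relation of its own, on each of the sets
\[
e(\tau,i)=b(\tau,i)\cup\{(z,l)\in S:i\in z(\tau)\},
\]
and one on each two-element set that meets $S$ or is an edge of the cycle. For allowed $\tau$, weight $1/q$ on each of $e(\tau,1),\dots,e(\tau,p)$ covers $S\cup\tau$. So $S\cup\tau$ is guarded.

\emph{$\F$ is not narrow.} In any tree decomposition, the pairs that share a bag form a chordal graph, and each clique of this graph lies within a bag. The graph triangulates the $5$-cycle. So it has two triangles $\{x-1,x,x+1\}$ whose middle vertices $x$ are not adjacent on the cycle. The only allowed triples of this form have $x=3$ or $x=4$. Hence some bag contains $S\cup\tau'$ for a triple $\tau'$ that is not allowed.

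We put weights of total $p/q+1/2$ on $S\cup\tau'$ so that each tuple contains weight at most $1$. By weak duality, every cover then has weight at least $p/q+1/2>w$.

Give each vertex of $\tau'$ weight $1/2$. For allowed $\tau$, put $\theta(\tau,i)=1-|b(\tau,i)\cap\tau'|/2$. Since $|\tau\cap\tau'|\le2$, we have $\sum_i\theta(\tau,i)\ge p-q$. So the numbers $\theta(\tau,i)\,q/(p-q)$ lie in $[0,1]$ and have sum at least $q$. Every vector in $[0,1]^p$ with sum $q$ is a convex combination of indicators of $q$-subsets. Hence there is a random $q$-subset $z(\tau)$ with
\[
\Pr[i\in z(\tau)]\le\theta(\tau,i)\,q/(p-q)\qquad\text{for all }i.
\]
Choose these subsets independently, and choose $l$ uniformly. Give each $(z,l)$ its probability multiplied by $(p-q)/q$. Then each $e(\tau,i)$ contains weight at most $1$. So does each two-element set, since no element has weight above $1/2$. The total weight is $(p-q)/q+3/2=p/q+1/2$.

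\emph{Narrow detours.} For $j\ge0$, replace the edge $34$ of the cycle by a path $3=v_0,v_1,\dots,v_{2j+1}=4$. Fold the new cycle onto the old one, mapping $v_i$ to $3$ for even $i$ and to $4$ for odd $i$. For each edge of the new cycle, take a copy of the substructure of $\F$ induced on $S$ and the image of that edge. Glue these copies along $S$ and along the cycle to obtain $\F_j$. Every tuple of $\F$ meets the cycle within an edge, so $\F_0=\F$.

For $j\ge1$, adding $S$ to each of the triples
\[
v_{2j+1}v_{2j}|0,\qquad01|v_{2j},\qquad v_iv_{i-1}|1\ \ (i=2j,\dots,2),\qquad12|v_1,\qquad v_1v_0|2
\]
gives a path decomposition of $\F_j$. Each triple consists of an edge of the new cycle and a vertex, and it folds onto an allowed triple $\tau$. So the copies of the tuples $e(\tau,\cdot)$ cover its bag. Thus $\F_j$ is narrow for all $j\ge1$.

\emph{$\F$ is determined.} Let $\A\equiv\B$. For $\D\in\{\A,\B\}$ and $g\colon S\to V(\D)$, define $0/1$-matrices $M_0,\dots,M_4$ as follows, with indices modulo $5$. We put $M_i(a,b)=1$ if $g\cup\{i\mapsto a,\,i+1\mapsto b\}$ is a homomorphism from the substructure induced on $S\cup\{i,i+1\}$. For all $j\ge0$,
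\[
\hom(\F_j,\D)=\sum_g\tr\bigl(M_0M_1M_2\,(M_3M_3^{\mathsf T})^jM_3\,M_4\bigr).
\]
Only finitely many matrices $M_3M_3^{\mathsf T}$ occur for $\A$ and $\B$. Choose a polynomial $P(x)=\sum_{j\ge1}c_jx^j$ that equals $1$ on all their non-zero eigenvalues. Then $P(M_3M_3^{\mathsf T})$ is the orthogonal projection onto the column space of $M_3$, so $P(M_3M_3^{\mathsf T})M_3=M_3$. Consequently,
\[
\hom(\F,\A)=\sum_{j\ge1}c_j\hom(\F_j,\A)=\sum_{j\ge1}c_j\hom(\F_j,\B)=\hom(\F,\B).\qedhere
\]
\end{proof}

\section{Final Remarks}

The characterizations of RCR by homomorphism counts, logic and a game extend to every bound on fractional hypertree width. Under SETH and ETH, the resulting running times are essentially optimal.

Scheidt and Schweikardt also asked for a version for hypergraphs. For edges of size at most $r$, with homomorphisms that map each edge onto an edge, one follows from Theorem~\ref{thm:A}. Encode a hypergraph by the relation of all $r$-tuples whose entries form an edge. A structure has the same width as the hypergraph formed by the entry sets of its tuples, and the same homomorphisms into encoded hypergraphs. So Theorems~\ref{thm:A} and~\ref{thm:B}(1) carry over.

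We leave the following questions open.
\begin{enumerate}
\item For $w\ge2$, Theorem~\ref{thm:D} locates the determined structures only between widths $w$ and $3w+2$. Which are they exactly, and is membership decidable?
\item The signatures in Theorem~\ref{thm:B}(2) and (3) depend on $\varepsilon$. Does one signature suffice for each width, and can SETH be removed?
\item Is there a refinement algorithm that captures submodular width? That measure is not defined by a condition on individual bags, so our method does not apply.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AM} S.~Abramsky and D.~Marsden. Comonadic semantics for guarded fragments. LICS 2021.
\bibitem{Adler} I.~Adler. Marshals, monotone marshals, and hypertree-width. \emph{J. Graph Theory} 47, 2004.
\bibitem{AGG} I.~Adler, G.~Gottlob and M.~Grohe. Hypertree width and related hypergraph invariants. \emph{European J. Combin.} 28, 2007.
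\bibitem{ACG} P.~Aivasiliotis, H.~Chen, A.~G\"obel, M.~Lanzinger, M.~Roth and M.~Schneider. Homomorphism indistinguishability beyond graphs: Relational Weisfeiler--Leman and hypertree width. arXiv:2607.07934, 2026.
\bibitem{AGM} A.~Atserias, M.~Grohe and D.~Marx. Size bounds and query plans for relational joins. \emph{SIAM J. Comput.} 42, 2013.
\bibitem{BBG} C.~Berkholz, P.~Bonsma and M.~Grohe. Tight lower and upper bounds for the complexity of canonical colour refinement. \emph{Theory Comput. Syst.} 60, 2017.
\bibitem{CFI} J.-Y.~Cai, M.~F\"urer and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12, 1992.
\bibitem{DJR} A.~Dawar, T.~Jakl and L.~Reggio. Lov\'asz-type theorems and game comonads. LICS 2021.
\bibitem{DGR} H.~Dell, M.~Grohe and G.~Rattan. Lov\'asz meets Weisfeiler and Leman. ICALP 2018.
\bibitem{Dvorak} Z.~Dvo\v r\'ak. On recognizing graphs by numbers of homomorphisms. \emph{J. Graph Theory} 64, 2010.
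\bibitem{GMS} G.~Gottlob, Z.~Mikl\'os and T.~Schwentick. Generalized hypertree decompositions: NP-hardness and tractable variants. \emph{J. ACM} 56, 2009.
\bibitem{GM} M.~Grohe and D.~Marx. Constraint solving via fractional edge covers. \emph{ACM Trans. Algorithms} 11, 2014.
\bibitem{IL} N.~Immerman and E.~Lander. Describing graphs: A first-order approach to graph canonization. In \emph{Complexity Theory Retrospective}, Springer, 1990.
\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.} 62, 2001.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem{Neuen} D.~Neuen. Homomorphism-distinguishing closedness for graphs of bounded tree-width. STACS 2024.
\bibitem{NPRR} H.~Q.~Ngo, E.~Porat, C.~R\'e and A.~Rudra. Worst-case optimal join algorithms. \emph{J. ACM} 65, 2018.
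\bibitem{OAI} OpenAI. \emph{Parity lifts and bounded-treewidth witnesses for Weisfeiler--Leman equivalence}, and \emph{Unconditional time lower bounds for Weisfeiler--Leman equivalence}. Preprints, github.com/openai/math, 2026.
\bibitem{Roberson} D.~E.~Roberson. Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree. arXiv:2206.10321, 2022.
\bibitem{SS23} B.~Scheidt and N.~Schweikardt. Counting homomorphisms from hypergraphs of bounded generalised hypertree width: A logical characterisation. MFCS 2023.
\bibitem{SS25} B.~Scheidt and N.~Schweikardt. Color refinement for relational structures. MFCS 2025; arXiv:2407.16022.
\bibitem{Veldhuizen} T.~L.~Veldhuizen. Leapfrog Triejoin: A simple, worst-case optimal join algorithm. ICDT 2014.
\end{thebibliography}

\end{document}
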